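\documentclass[11pt,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}
\newcommand{\NN}{\mathbb N}
\newcommand{\PP}{\mathbb P}
\newcommand{\grX}{\mathfrak X}
\newcommand{\grK}{\mathfrak K}
\newcommand{\grB}{\mathfrak B}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cS}{\mathcal S}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\bc}{\mathbf c}

\begin{document}
\title[Minimal subbases in Waring's problem]{Minimal subbases and prescribed representation numbers in Waring's problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $k\geq 2$ and $s\geq Ck$, where $C$ is an absolute constant. We show that the $k$-th powers contain a minimal asymptotic basis of order $s$. This answers, for higher powers, a question of Erd\H{o}s and Nathanson. The basis can be chosen so that every large $n$ has $O(\log n)$ representations.

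We also show that the number of representations by a thin set of $k$-th powers can be prescribed exactly on any set having $O(X^{1/s}(\log X)^{-2})$ elements up to $X$, while it has order $\log n$ elsewhere. The exponent $1/s$ is best possible.
\end{abstract}
\maketitle

\section{Introduction}

A set $\grB$ of nonnegative integers is an asymptotic basis of order $s$ if the number $R_s(n;\grB)$ of solutions of
$$n=a_1+\dots+a_s,\qquad a_i\in\grB,$$
is positive for all large $n$. Write $\NN^{(k)}$ for the set of positive $k$-th powers, and $G(k)$ for the least number of them needed to represent all large integers. Br\"udern and Wooley \cite{BW} proved that $G(k)\leq\lceil k(\log k+4.20032)\rceil$, and Chow and Dietmann \cite{CD} have recently shown that $G(k)\ll k$.

Most of the powers are not needed for this purpose. Vu \cite{Vu} found, for $s$ large in terms of $k$, a set $\grX\subset\NN^{(k)}$ with
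\begin{equation}\label{vu}
R_s(n;\grX)\asymp\log n
\end{equation}
for all large $n$. Wooley \cite{Woo} reduced the number of summands to $(1+o(1))k\log k$. Pliego \cite{Pli} reached the range $s\geq k(\log k+4.20032)$ and obtained asymptotic formulae for subbases, as did T\'afula \cite{Taf}.

Two questions are left untouched by this work. The first is whether one can discard so many powers that every remaining one is indispensable. An asymptotic basis of order $s$ is called \emph{minimal} if none of its proper subsets is an asymptotic basis of order $s$. Not every basis contains a minimal one \cite{Nat1}. For $s=2$, Erd\H{o}s and Nathanson \cite{EN1} showed that it suffices for every large $n$ to have $c\log n$ representations with $c$ large enough, but Larsen and Larsen \cite{LL} showed that this fails for small $c$. Erd\H{o}s and Nathanson asked whether classical bases such as the squares and the higher powers contain minimal ones (see \cite{EN2}). Chen \cite{Chen} has just constructed a minimal asymptotic basis of order four consisting of squares. We treat all exponents.

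\begin{thm}\label{thm1}
There is an absolute constant $C$ with the following property. Whenever $k\geq2$ and $s\geq Ck$, there is a minimal asymptotic basis $\grX\subset\NN^{(k)}$ of order $s$ with
$$R_s(n;\grX)\ll\log n\qquad\text{and}\qquad|\grX\cap[1,X]|\asymp(X\log X)^{1/s}$$
for large $n$ and $X$.
\end{thm}

Since $G(k)>k$, the number of summands has the right order of magnitude.

The second question is how far the individual values of $R_s(n;\grX)$ can be controlled. For sets of integers of both signs, Nathanson \cite{Nat2} showed that the representation function is essentially arbitrary. For sets of powers, the results quoted above specify only its approximate size.

\begin{thm}\label{thm2}
Let $k$ and $s$ be as in Theorem \ref{thm1}. Let $\cZ\subset\NN$ satisfy
\begin{equation}\label{conv}
\sum_{z\in\cZ}z^{-1/s}(\log z)^{1-1/s}<\infty,
\end{equation}
and for each $z\in\cZ$ let $g(z)$ be an integer with $0\leq g(z)\leq\log z$. Then there exists $\grX\subset\NN^{(k)}$ such that
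$$R_s(z;\grX)=s!\,g(z)$$
for all large $z\in\cZ$, and \eqref{vu} holds for all large $n\notin\cZ$.
\end{thm}

The representations of $z$ that we construct have distinct summands, so there are exactly $g(z)$ of them up to order. With $g=0$, the theorem says that $\cZ$ is, up to finitely many elements, the exceptional set of a thin set of powers. For example, there is a set of $k$-th powers whose $s$-fold sums include a large integer if and only if it is not an $(s+1)$-th power. With $\cZ$ empty, it gives Vu's theorem with $O(k)$ summands.

Condition \eqref{conv} holds whenever $|\cZ\cap[1,X]|\ll X^{1/s}(\log X)^{-2}$. This is sharp up to a power of the logarithm, even if the summands are not required to be powers.

\begin{thm}\label{thm3}
Let $s\geq3$ and let $\omega(X)\to\infty$. There is a set $\cZ\subset\NN$ with
$$|\cZ\cap[1,X]|\ll\omega(X)(X\log X)^{1/s}$$
for large $X$, which has the following property. If $\grB$ is any set of nonnegative integers with $R_s(n;\grB)\ll\log n$, then $\{n:R_s(n;\grB)=0\}$ differs from $\cZ$ in infinitely many elements.
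\end{thm}

We do not cross the logarithmic barrier discussed in \cite{Pli}. It remains open whether a basis of $k$-th powers can have $R_s(n;\grX)=o(\log n)$, or counting function $O(X^{1/s})$. We have also made no attempt to compute $C$.

The main arithmetic input is the mean value theorem of Chow and Dietmann. That estimate loses a small power, and their application to Waring's problem uses additional variables of a second kind. We need a single set of variables that satisfies sharp upper and lower bounds. We remove the loss by a crude form of Bourgain's large values argument \cite{Bou1}, and treat the minor arcs by the method of Daboussi and K\'atai \cite{Kat}.

As in \cite{ET,Vu}, we then choose powers at random. The sets we seek have probability zero in that model, because each $z\in\cZ$ is expected to have about $\log z$ representations. We therefore condition on the absence of all unwanted representations. The wanted representations of $z$ are sampled as indivisible blocks, so that any number of them can later be discarded. The Boppana--Spencer proof \cite{BS} of Janson's inequality survives the conditioning. Its only cost is a first moment measuring the overlap between wanted and unwanted representations, and this leads to the exponent $1/s$.

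Section \ref{sec2} contains the exponential sum estimates, and Section \ref{sec3} turns them into bounds for weighted representation functions. The probabilistic argument occupies Section \ref{sec4}. Theorem \ref{thm1} is proved in Section \ref{sec5}, and the other two theorems in Section \ref{sec6}. We write $e(\theta)=e^{2\pi i\theta}$. Implicit constants may depend on $k$, $s$ and $\cZ$.

\section{Mean value estimates for restricted Weyl sums}\label{sec2}

Let $P$ be large and put
$$f(\alpha;P)=\sum_{1\leq x\leq P}e(\alpha x^k),\qquad S(q,a)=\sum_{x=1}^qe(ax^k/q),\qquad V(\xi)=\int_0^1e(\xi t^k)\,dt.$$
Let $\grK(Q)$ be the set of $\alpha\in\mathbb R/\mathbb Z$ lying within $QP^{-k}$ of a fraction with denominator at most $Q$. We first state what we take from \cite{CD}.

\begin{prop}\label{cd}
There is an absolute constant $C_0$ such that for every $k\geq2$ there are a positive integer $r_0\leq C_0k$, a constant $d>0$ and sets $\cA(P)\subset[1,P]\cap\NN$ with the following properties. Write $F(\alpha)=\sum_{x\in\cA(P)}e(\alpha x^k)$.
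\begin{itemize}
\item[(a)] One has $\int_0^1|F(\alpha)|^{r_0}\,d\alpha\ll P^{r_0-k+4/k^2}$.
\item[(b)] For fixed $Q$, uniformly for $q\leq Q$, $(a,q)=1$ and $|\xi|\leq Q$, one has
$$F(a/q+\xi P^{-k})=dPq^{-1}S(q,a)V(\xi)+o(P).$$
\item[(c)] If $p$ is a fixed prime, $P$ is large and $1\leq y\leq P/p$, then $py\in\cA(P)$ if and only if $y\in\cA(P)$.
\end{itemize}
\end{prop}

\begin{proof}
For large $k$ take the set $\cA_k(P)$ of \cite[\S2]{CD}. Then (a) is \cite[Corollary 5.2]{CD} and (b) is \cite[Lemma 6.2]{CD}. This set consists of the integers $mu\leq P$ in which $m$ runs over a certain set $\mathcal D$ and $u$ has no prime factor exceeding $(P/m)^\eta$, for a fixed $\eta>0$. Each $m\in\mathcal D$ is at most $P^{1-1/k^3}$, and its prime factors exceed a fixed positive power of $P$. Hence $p\nmid m$ and $p\leq(P/m)^\eta$ when $P$ is large, which gives (c).

For the finitely many remaining $k$ take $\cA(P)=[1,P]\cap\NN$, $d=1$ and $r_0=2^k$. Then (a) is Hua's lemma, (b) follows from \cite[Theorem 4.1]{Vau}, and (c) is trivial.
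\end{proof}

We also need a standard form of Weyl's inequality that has no factor $P^\varepsilon$ in its first term.

\begin{lem}\label{weyl}
For every real $\alpha$ there are coprime integers $a$ and $q\geq1$ with
$$f(\alpha;P)\ll P(q+P^k|q\alpha-a|)^{-1/k}+P^{1-1/(2k^2)}.$$
\end{lem}

\begin{proof}
By Dirichlet's theorem choose $q\leq P^{k-1/2}$ with $|q\alpha-a|\leq P^{1/2-k}$. If $q>P^{1/2}$, the bound
$$f(\alpha;P)\ll_\varepsilon P^{1+\varepsilon}(q^{-1}+P^{-1}+qP^{-k})^{1/(k(k-1))}$$
suffices. This is \cite[Theorem 5]{Bou2} for $k\geq3$ and Weyl's inequality for $k=2$. If $q\leq P^{1/2}$, then \cite[Theorems 4.1 and 4.2 and Lemma 2.8]{Vau} give
$$f(\alpha;P)\ll_\varepsilon P(q+P^k|q\alpha-a|)^{-1/k}+P^{1/4+\varepsilon}.\qedhere$$
\end{proof}

Let $r$ be the least even integer with $r\geq\max(r_0+20,4k+4)$. From now on we assume that
\begin{equation}\label{range}
s\geq3r.
\end{equation}
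This holds for all $s\geq Ck$, with a suitable absolute constant $C$.

\begin{prop}\label{moment}
Let $G(\alpha)$ be the sum of $e(\alpha x^k)$ over any subset of $\cA(P)$. For every fixed real $t\geq r$ one has
$$\int_0^1|G(\alpha)|^t\,d\alpha\ll P^{t-k}.$$
\end{prop}

\begin{proof}
As $|G|\leq P$, we may take $t=r$. Since $r$ is even, the integral then counts the solutions of an equation, so we may also take $G=F$.

Put $\delta_0=P^{-1/(5k^2)}$. By Proposition \ref{cd}(a), the set where $|F|\leq\delta_0P$ contributes $O(\delta_0^{20}P^{r-k+4/k^2})=O(P^{r-k})$.

For $\delta_0\leq\delta\leq1$ let $\mathfrak L$ be the set where $|F|\geq\delta P$, and let $\mathfrak M$ be the set where $|f(\alpha;P)|\geq\delta^2P/2$. By Lemma \ref{weyl}, each $\alpha\in\mathfrak M$ satisfies $q+P^k|q\alpha-a|\ll\delta^{-2k}$ for some $a$ and $q$. Hence $\mathfrak M$ has measure $|\mathfrak M|\ll\delta^{-4k}P^{-k}$. With $u=\overline F/|F|$ we have
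$$\delta P|\mathfrak L|\leq\sum_{x\in\cA(P)}\int_{\mathfrak L}u(\alpha)e(\alpha x^k)\,d\alpha.$$
Apply Cauchy's inequality and extend the sum to all $x\leq P$. This gives
$$\delta^2P|\mathfrak L|^2\leq\int_{\mathfrak L}\int_{\mathfrak L}|f(\alpha-\beta;P)|\,d\alpha\,d\beta\leq\tfrac12\delta^2P|\mathfrak L|^2+P|\mathfrak L||\mathfrak M|.$$
Thus $|\mathfrak L|\ll\delta^{-4k-2}P^{-k}$. Since $r>4k+2$, summing over dyadic values of $\delta$ completes the proof.
\end{proof}

Because this estimate has no loss, any saving on the minor arcs will be enough.

\begin{lem}\label{minor}
For every $\delta>0$ there is a $Q$ such that $|F(\alpha)|\leq\delta P$ whenever $P$ is large and $\alpha\notin\grK(Q)$.
\end{lem}

\begin{proof}
Fix a large $H$, put $L=\sum_{p\leq H}1/p$, and let $w(x)$ count the primes $p\leq H$ dividing $x$. The Tur\'an--Kubilius inequality gives $\sum_{x\leq P}(w(x)-L)^2\ll PL$. By Cauchy's inequality and Proposition \ref{cd}(c),
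$$LF(\alpha)=\sum_{y\in\cA(P)}\ \sum_{p\leq\min(H,P/y)}e(\alpha p^ky^k)+O(PL^{1/2}).$$
A second application of Cauchy's inequality bounds the squared modulus of the double sum by
$$P\Big(PL+\sum_{\substack{p_1,p_2\leq H\\p_1\neq p_2}}\big|f\big((p_1^k-p_2^k)\alpha;P/\max(p_1,p_2)\big)\big|\Big).$$
If a term of the last sum exceeds $P/H^2$, then Lemma \ref{weyl} supplies $a$ and $q$ with
$$q+P^k|q(p_1^k-p_2^k)\alpha-a|\ll_H1.$$
In that case $\alpha\in\grK(Q)$ for some $Q=Q(H)$. Otherwise $F(\alpha)\ll PL^{-1/2}$, and the lemma follows on taking $H$ large.
\end{proof}

\section{Weighted representation functions}\label{sec3}

We begin by finding many representations whose summands are distinct and of comparable size.

\begin{lem}\label{count}
There are constants $c_1>0$ and $0<\kappa<1$ with the following property. If $P$ is large and $n$ is an integer with $(P/2)^k<n\leq P^k$, then at least $c_1P^{s-k}$ sets of $s$ distinct integers $x_i\in\cA(P)\cap(\kappa P,P]$ satisfy $x_1^k+\dots+x_s^k=n$.
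\end{lem}

\begin{proof}
Put $\theta=nP^{-k}$. For fixed $Q$, Proposition \ref{cd}(b) shows that the integral of $F(\alpha)^se(-\alpha n)$ over $\grK(Q)$ equals
$$d^sP^{s-k}\Bigg(\sum_{q\leq Q}\sum_{\substack{a=1\\(a,q)=1}}^q\frac{S(q,a)^s}{q^s}e(-an/q)\int_{-Q}^QV(\xi)^se(-\theta\xi)\,d\xi+o(1)\Bigg).$$
As $Q\to\infty$, the sum converges uniformly in $n$ to the singular series of Waring's problem. Since $s>4k$, this series is $\asymp1$ by \cite[Theorems 4.3 and 4.6]{Vau}. The integral converges uniformly to $\Gamma(1+1/k)^s\Gamma(s/k)^{-1}\theta^{s/k-1}\asymp1$.

By Proposition \ref{moment} and Lemma \ref{minor}, the complement of $\grK(Q)$ contributes $O(\delta P^{s-k})$, where $\delta$ is as small as we please if $Q$ is large. So there are $\gg P^{s-k}$ solutions with all $x_i\in\cA(P)$.

By Proposition \ref{moment}, the number of solutions with some $x_i\leq\kappa P$ is at most $s\kappa P\int_0^1|F|^{s-1}\ll\kappa P^{s-k}$. The number with two equal variables is $\ll P\int_0^1|F|^{s-2}\ll P^{s-k-1}$. It remains to choose $\kappa$ small.
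\end{proof}

Let $\cS_j=\{x^k:x\in\cA(2^j),\ x>\kappa2^j\}$. Define
$$\cS=\bigcup_{j\geq j_0}\cS_j,\qquad p_a=Ka^{1/s-1/k}(\log a)^{1/s}\quad(a\in\cS),$$
where $K=(20/c_1)^{1/s}$, and $j_0$ is so large that $a\geq3$ and $p_a\leq1/2$ for all $a\in\cS$. For finite $I\subset\cS$ write $p_I=\prod_{a\in I}p_a$. Plainly
\begin{equation}\label{mass}
\sum_{a\in\cS,\ a\leq X}p_a\ll(X\log X)^{1/s}.
\end{equation}

For large $n$, let $j$ be least with $n\leq2^{jk}$, and let $\cE_n$ be the family of $s$-element subsets of $\cS_j$ with sum $n$. For the remaining $n$, let $\cE_n$ be empty. Every element of a member of $\cE_n$ lies in $(\kappa^kn,n]$. For large $n$, Lemma \ref{count} gives
\begin{equation}\label{mu}
\mu_n:=\sum_{E\in\cE_n}p_E\geq c_1K^s\log(\kappa^kn)\geq10\log n.
\end{equation}

For upper bounds we must allow summands of very different sizes. Given $1\leq l\leq s$ and $\bc\in\{1,\dots,s\}^l$, put
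$$\rho_\bc(n)=\sum_{\substack{a_1,\dots,a_l\in\cS\\c_1a_1+\dots+c_la_l=n}}p_{a_1}\cdots p_{a_l},\qquad\sigma(n)=n^{-1/s}(\log n)^{1-1/s}.$$

\begin{lem}\label{upper}
For $n\geq2$ one has $\rho_\bc(n)\ll\log n$ if $l=s$, and $\rho_\bc(n)\ll\sigma(n)$ if $l<s$.
\end{lem}

\begin{proof}
Consider the solutions with $a_i\in\cS_{j_i}$ for each $i$. Put $P_i=2^{j_i}$ and $G_i(\alpha)=\sum_{a\in\cS_{j_i}}e(\alpha a)$. After relabelling we may suppose that $P_1$ is the largest, so that $P_1^k\asymp n$ if there are any such solutions. Let $\nu=0$ if $l=s$ and $\nu=1$ if $l<s$, and define
$$\frac1{t_1}=\frac{1+\nu}{s}+\frac{l-1}{s^2},\qquad\frac1{t_i}=\frac1s-\frac1{s^2}\quad(2\leq i\leq l).$$
Then $\sum1/t_i=(l+\nu)/s\leq1$, and every $t_i\geq s/3\geq r$ by \eqref{range}. By H\"older's inequality and Proposition \ref{moment}, these solutions contribute
$$\ll(\log n)^{l/s}\prod_{i=1}^lP_i^{k/s-1}\|G_i\|_{t_i}\ll(\log n)^{l/s}P_1^{-\nu k/s}\prod_{i=2}^l(P_i/P_1)^{k/s^2}.$$
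There are $O(1)$ choices for $j_1$, and the sums over the other $j_i$ are geometric. Hence $\rho_\bc(n)\ll n^{-\nu/s}(\log n)^{l/s}$.
\end{proof}

If $I$ is a proper subset of $E\in\cE_n$, then the sum of $E\setminus I$ lies in $(\kappa^kn,n]$. Lemma \ref{upper} therefore implies that
\begin{equation}\label{spread}
\sum_{E\in\cE_n,\ E\supset I}p_{E\setminus I}\ll\sigma(n)\qquad(I\subset\cS,\ 1\leq|I|<s).
\end{equation}

\section{The probabilistic method}\label{sec4}

Consider countably many independent random variables taking the values $0$ and $1$. Call an event \emph{principal} if it asserts that all the variables in some finite nonempty set equal $1$. Write $U\sim U'$ if the sets defining $U$ and $U'$ meet. We use Harris's inequality \cite{Har}: conditioning on a decreasing event does not increase the probability of an increasing event. The next lemma is Janson's inequality \cite{Jan} under such a conditioning, and the proof follows \cite{BS}.

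\begin{lem}\label{janson}
Let $V_1,\dots,V_m$ and $U_1,\dots,U_h$ be principal events. Let $N$ count the $V_i$ that occur, and let $\Omega$ be the event that no $U_j$ occurs. If $\PP(\Omega)>0$, then
$$\mathbb E(2^{-N}\mid\Omega)\leq\exp(-\mu/2+\Delta+\Delta'),$$
where
$$\mu=\sum_i\PP(V_i),\qquad\Delta=\sum_{\substack{i\neq j\\V_i\sim V_j}}\PP(V_i\cap V_j),\qquad\Delta'=\sum_{\substack{i,j\\V_i\sim U_j}}\PP(V_i\cap U_j).$$
\end{lem}

\begin{proof}
Toss a new fair coin for each $i$, and let $V_i'$ be the event that $V_i$ occurs and the coin shows heads. Then $\mathbb E(2^{-N}\mid\Omega)$ is the probability, given $\Omega$, that no $V_i'$ occurs.

Fix $i$ and consider the events $U_1,\dots,U_h,V_1',\dots,V_{i-1}'$. Let $\mathcal U$ consist of those $U$ among them with $U\sim V_i'$. Let $D_1$ be the event that no member of $\mathcal U$ occurs, and $D_0$ the event that none of the others occurs. The event $D_0$ is decreasing and independent of $V_i'$. By Harris's inequality,
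$$\PP(V_i'\mid D_0\cap D_1)\geq\PP(V_i'\cap D_1\mid D_0)\geq\PP(V_i')-\sum_{U\in\mathcal U}\PP(V_i'\cap U).$$
Multiply the complementary probabilities over $i$ and use $1-x\leq e^{-x}$.
\end{proof}

Now fix $\cZ$ satisfying \eqref{conv}, so that $\sum_{z\in\cZ}\sigma(z)<\infty$. A \emph{block} is either a singleton $\{a\}$ with $a\in\cS$, or a member of $\cE_z$ for some $z\in\cZ$.

Let $H\subset\cS$ with $1\leq|H|\leq s$. A \emph{covering} of $H$ is a partition of $H$ into nonempty parts $I_1,\dots,I_t$, each with fewer than $s$ elements, together with distinct blocks $B_1,\dots,B_t$ such that $I_i\subset B_i$. Its \emph{weight} is $p_{B_1}\cdots p_{B_t}$. By \eqref{spread}, for $1\leq|I|<s$ we have
\begin{equation}\label{blocks}
\sum_{\text{blocks }B\supset I}p_B\ll p_I\Big(1+\sum_{z\in\cZ}\sigma(z)\Big)\ll p_I.
\end{equation}

\begin{lem}\label{cover}
The coverings of $H$ have total weight $O(p_H)$. If $H$ lies in the union of a collection of blocks, then either $H$ has a covering by blocks of the collection, or $H$ is itself an $s$-element block of the collection.
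\end{lem}

\begin{proof}
The first claim follows from \eqref{blocks}. For the second, assign to each element of $H$ a block of the collection containing it, and partition $H$ accordingly. A part can have $s$ elements only if it equals both $H$ and its block.
\end{proof}

\begin{prop}\label{main}
Let $\cH$ be a family of nonempty subsets of $\cS$, each with at most $s$ elements. Suppose that every $s$-element member of $\cH$ has its sum in $\cZ$, and that
\begin{equation}\label{W}
W(X):=\sum_{H\in\cH,\ \min H\leq X}p_H=o\big((X\log X)^{1/s}\big).
\end{equation}
Then there is a collection $\cG$ of blocks with the following properties, where $\grB_0$ is the union of the singletons in $\cG$ and $\grB_1$ is the union of all blocks in $\cG$.
\begin{itemize}
\item[(i)] No member of $\cH$ has a covering by blocks of $\cG$.
\item[(ii)] For all large $z\in\cZ$, the collection $\cG$ contains at least $\log z$ members of $\cE_z$.
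\item[(iii)] For all large $n\notin\cZ$ one has $\log n\leq R_s(n;\grB_0)\leq R_s(n;\grB_1)\ll\log n$.
\item[(iv)] For $1\leq l<s$ and all $n$ one has $R_l(n;\grB_1)\ll1$.
\end{itemize}
\end{prop}

\begin{proof}
Select each block $B$ independently with probability $p_B$. Call a covering selected if all its blocks are selected. Let $\Omega_Y$ be the event that no member of $\cH$ has a selected covering by blocks contained in $[1,Y]$. This is a decreasing event of positive probability that depends on finitely many blocks. All estimates below are uniform in $Y$.

\emph{Lower tails.} Let $n$ be large, and for $E\in\cE_n$ define a principal event $V_E$ as follows. If $n\in\cZ$, it says that the block $E$ is selected. If $n\notin\cZ$, it says that the singletons $\{a\}$ with $a\in E$ are all selected. In both cases $\PP(V_E)=p_E$. Let $N_n$ count the $V_E$ that occur. We apply Lemma \ref{janson} with $\Omega=\Omega_Y$ and $\mu=\mu_n$.

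Suppose first that $n\notin\cZ$. Classifying pairs $E\neq E'$ by their intersection, we get $\Delta\ll\mu_n\sigma(n)$ from \eqref{spread}. Now let a covering of $H\in\cH$, of weight $w$, share a variable with $V_E$. The shared variables correspond to the singletons of a nonempty set $I\subset E\cap H$, and the two events occur together with probability $wp_{E\setminus I}$. We have $\min H\leq n$. Also $|I|<s$, since otherwise $H=E$, and the sum of $E$ is not in $\cZ$. Summing first over $E$ by \eqref{spread}, and then over $I$ and the coverings by Lemma \ref{cover}, we obtain
\begin{equation}\label{overlap}
\Delta'\ll\sigma(n)W(n).
\end{equation}

Suppose next that $n\in\cZ$. Then $\Delta=0$, and $\Delta'$ is at most $s$ times the total weight of those coverings of members of $\cH$ that use a block from $\cE_n$. To bound this weight, choose $H$, which must satisfy $\min H\leq n$. Then choose its partition, and the part $I$ that is to lie in a block from $\cE_n$. Summing over that block gives $O(p_I\sigma(n))$ by \eqref{spread}. Each other part $I'$ gives $O(p_{I'})$ by \eqref{blocks}. So \eqref{overlap} holds in this case too.

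By \eqref{W} we have $\sigma(n)W(n)=o(\log n)$. Hence \eqref{mu} and Lemma \ref{janson} give, for large $n$,
\begin{equation}\label{low}
\PP(N_n<\log n\mid\Omega_Y)\leq2^{\log n}n^{-5+o(1)}\leq n^{-2}.
\end{equation}

\emph{Upper tails.} Here we adapt the disjointness argument of Erd\H{o}s and Tetali \cite{ET}. For $\bc\in\{1,\dots,s\}^l$ with $l\leq s$, consider all coverings of sets $\{a_1,\dots,a_l\}$ of distinct elements of $\cS$ that satisfy
\begin{equation}\label{eq}
c_1a_1+\dots+c_la_l=n.
\end{equation}
By Lemma \ref{cover}, their total weight is at most $c_2\rho_\bc(n)$ for a constant $c_2$. Let $M_\bc(n)$ be the largest number of these coverings that are selected and pairwise have no block in common. The event $M_\bc(n)\geq t$ is increasing, so Harris's inequality gives
$$\PP(M_\bc(n)\geq t\mid\Omega_Y)\leq(c_2\rho_\bc(n))^t/t!.$$
By Lemma \ref{upper}, if $c_3$ is a large constant, the inequalities
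\begin{equation}\label{high}
M_\bc(n)\leq3s\quad(l<s),\qquad M_\bc(n)\leq c_3\log n\quad(l=s)
\end{equation}
hold for all $\bc$ with conditional probability $1-O(n^{-2})$.

\emph{Passage to the limit.} By \eqref{low} and the last estimate, there is an $n_0$ such that for every $Y$ some outcome in $\Omega_Y$ satisfies both $N_n\geq\log n$ and \eqref{high} for all $n\geq n_0$. Only finitely many blocks meet $[1,n]$, so each of these conditions involves finitely many variables. The sets of such outcomes are therefore compact in the product topology. They are nonempty and decrease as $Y$ increases, so some outcome belongs to all of them. Let $\cG$ consist of the blocks it selects. Then (i), (ii) and the lower bound in (iii) hold. For $n<n_0$, the number $M_\bc(n)$ is bounded by the number of blocks meeting $[1,n_0]$.

Let $T_\bc(n)$ count the solutions of \eqref{eq} in distinct elements of $\grB_1$. Suppose that $l<s$, or that $l=s$, $\bc=(1,\dots,1)$ and $n\notin\cZ$. By Lemma \ref{cover}, each solution then has a selected covering. This covering shares a block with one of a fixed maximal family of $M_\bc(n)$ coverings as above. So one of the $a_i$ lies in a fixed set of at most $s^2M_\bc(n)$ integers. For $l\geq2$ it follows that
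$$T_\bc(n)\leq s^3M_\bc(n)\max_{\bc',\,n'\leq n}T_{\bc'}(n'),$$
where $\bc'$ has length $l-1$. Since $T_\bc(n)\leq1$ for $l=1$, induction gives $T_\bc(n)\ll1$ for $l<s$. The same inequality then gives $T_\bc(n)\ll\log n$ in the remaining case. Grouping equal summands in a representation yields (iv) and the upper bound in (iii).
\end{proof}

\section{Proof of Theorem \ref{thm1}}\label{sec5}

Let $b_1,b_2,\dots$ be a sequence of positive $k$-th powers in which every one of them appears infinitely often. Put $t_0=0$, and choose $k$-th powers $t_j$ with
$$t_j>\max\big(\exp(j^s),\ 2st_{j-1},\ \kappa^{-k}b_j\big).$$
Define
$$z_j=b_j+(s-1)t_j,\qquad\cZ=\{z_1,z_2,\dots\},\qquad\mathfrak T=\{t_1,t_2,\dots\}.$$
Then $t_j<z_j<st_j<t_{j+1}$, and the series $\sum_j\sigma(z_j)\log z_j$ converges. In particular \eqref{conv} holds. We shall arrange that whenever $b_j$ belongs to the basis, $b_j+(s-1)t_j$ is the only representation of $z_j$.

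Call a sum $\varphi$ of at most $s$ terms from $t_1,\dots,t_j$ \emph{admissible for $j$} if it uses $t_j$ at most $s-2$ times. The empty sum is allowed. There are at most $(j+1)^s\ll\log z_j$ admissible sums, and each satisfies
\begin{equation}\label{gap}
z_j-\varphi\geq t_j-st_{j-1}\geq t_j/2\geq z_j/(2s).
\end{equation}
Let $\cH$ consist of the nonempty sets $\{a_1,\dots,a_l\}$ of distinct elements of $\cS$ for which
$$z_j=c_1a_1+\dots+c_la_l+\varphi$$
holds with some $j$, some positive integers $c_i$, and some $\varphi$ that is admissible for $j$ and has exactly $s-\sum c_i$ terms. If $l=s$, then every $c_i=1$ and $\varphi=0$, so the set has its sum in $\cZ$.

We next check \eqref{W}. By Lemma \ref{upper}, each $j$ contributes $O((\log z_j)^2)$ to $W(X)$. So those $j$ with $z_j\leq4s^2X$ contribute $O((\log X)^3)$ in all. Now suppose that $z_j>4s^2X$ and, say, $a_1\leq X$. By \eqref{gap} we have $z_j-\varphi-c_1a_1\geq z_j/(4s)$. Thus $l\geq2$, and by Lemma \ref{upper} the sum over $a_2,\dots,a_l$ is $O(\sigma(z_j))$. Using \eqref{mass}, we conclude that
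$$W(X)\ll(\log X)^3+(X\log X)^{1/s}\sum_{z_j>4s^2X}\sigma(z_j)\log z_j=o\big((X\log X)^{1/s}\big).$$

Let $\cG$ be the collection given by Proposition \ref{main}. By (ii) there is a $j_1$ such that for each $j\geq j_1$ we may choose $E_j\in\cG\cap\cE_{z_j}$. Start with $\grB_0\cup\mathfrak T$, and for $j=j_1,j_1+1,\dots$ adjoin $E_j$ if and only if $b_j$ is not in the set built so far. Let $\grX$ be the resulting set of $k$-th powers. For $i\geq j$, all elements of $E_i$ exceed $\kappa^kz_j>b_j$. Hence $E_j$ is adjoined if and only if $b_j\notin\grX$.

The set $\grX$ is an asymptotic basis of order $s$. Indeed, every large $n\notin\cZ$ is represented, by (iii). For $j\geq j_1$, the integer $z_j$ is represented either by $E_j$ or as $b_j+(s-1)t_j$.

Now take any representation of $z_j$ by $s$ elements of $\grX$, where $j\geq j_1$. If it uses $t_j$ at least $s-1$ times, then the remaining summand is $b_j$. Otherwise its summands from $\mathfrak T$ form an admissible sum. By \eqref{gap}, the other summands then form a nonempty set $H\in\cH$. This set lies in the union of $\grB_0$ and the adjoined blocks. By (i) and Lemma \ref{cover}, it is itself an adjoined block. Its sum is therefore $z_j$, so $H=E_j$ and $b_j\notin\grX$.

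It follows that if $b\in\grX$, then for each of the infinitely many $j\geq j_1$ with $b_j=b$, every representation of $z_j$ uses $b$. So $\grX\setminus\{b\}$ is not an asymptotic basis of order $s$, and $\grX$ is minimal.

The same discussion shows that $R_s(z_j;\grX)\leq s!$ for $j\geq j_1$. For large $n\notin\cZ$, we use $\grX\subset\grB_1\cup\mathfrak T$ and $|\mathfrak T\cap[1,n]|\leq(\log n)^{1/s}$. Parts (iii) and (iv) then give
$$\log n\leq R_s(n;\grX)\ll R_s(n;\grB_1)+|\mathfrak T\cap[1,n]|^s\ll\log n.$$
Finally, the estimate for the counting function follows from
\begin{equation}\label{size}
\sum_{n\leq X}R_s(n;\grX)\leq|\grX\cap[0,X]|^s\leq\sum_{n\leq sX}R_s(n;\grX).
\end{equation}
This proves Theorem \ref{thm1}.\qed

\section{Proofs of Theorems \ref{thm2} and \ref{thm3}}\label{sec6}

\begin{proof}[Proof of Theorem \ref{thm2}]
Let $\cH$ consist of the sets of summands that occur in representations of elements of $\cZ$ as sums of $s$ elements of $\cS$, with repetitions allowed. Every $s$-element member of $\cH$ has its sum in $\cZ$.

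By Lemma \ref{upper}, each $z\leq2sX$ contributes $O(\log z)$ to $W(X)$. If $z>2sX$, then removing all copies of a summand $a\leq X$ leaves a sum in $[z/2,z]$ with fewer than $s$ distinct summands. By Lemma \ref{upper} and \eqref{mass}, such a $z$ contributes $O((X\log X)^{1/s}\sigma(z))$. Since $\log z=\sigma(z)(z\log z)^{1/s}$, we obtain
$$\frac{W(X)}{(X\log X)^{1/s}}\ll\sum_{z\in\cZ}\sigma(z)\min\Big(1,\frac{z\log z}{X\log X}\Big)^{1/s}.$$
The right side tends to zero by \eqref{conv} and dominated convergence. So Proposition \ref{main} applies.

By (ii), for each large $z\in\cZ$ we may retain exactly $g(z)$ blocks from $\cG\cap\cE_z$. Let $\grX$ be the union of $\grB_0$ and the retained blocks. Since $\grB_0\subset\grX\subset\grB_1$, part (iii) gives \eqref{vu} for large $n\notin\cZ$.

The summands of any representation of $z\in\cZ$ by $\grX$ form a member of $\cH$. By (i) and Lemma \ref{cover}, this member is a retained $s$-element block, and its sum is $z$. Conversely, each retained block with sum $z$ gives $s!$ representations. Hence $R_s(z;\grX)=s!\,g(z)$ for all large $z\in\cZ$.
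\end{proof}

\begin{proof}[Proof of Theorem \ref{thm3}]
We use a counting argument; compare Alon's work \cite{Alon} on which large subsets of a finite field are sumsets. Write $Y(X)=(X\log X)^{1/s}$. Choose even integers $X_i$ with $X_{i+1}>2X_i$, so large that $\omega(X)\geq i^2$ for $X\geq X_i/2$ and that
$$m_i:=\lceil4iY(X_i)\rceil\leq X_i^{1/2}/2.$$

At most $(X_i+2)^{iY(X_i)}$ sets of integers in $[0,X_i]$ have $iY(X_i)$ or fewer elements. The number of $m_i$-element sets of integers in $(X_i/2,X_i]$ is larger than this, since it is at least
$$(X_i/(2m_i))^{m_i}\geq X_i^{2iY(X_i)}.$$
So we may choose such an $m_i$-element set $\cZ_i$ that differs from
$$\{n\in(X_i/2,X_i]:R_s(n;\grB)=0\}$$
for every $\grB$ with $|\grB\cap[0,X_i]|\leq iY(X_i)$. Put $\cZ=\bigcup_i\cZ_i$.

If $X_i/2\leq X<X_{i+1}/2$, then $|\cZ\cap[1,X]|\ll i^2Y(X)\leq\omega(X)Y(X)$. Now suppose that $R_s(n;\grB)\ll\log n$. The upper bound in \eqref{size}, applied to $\grB$, gives $|\grB\cap[0,X_i]|\leq iY(X_i)$ for all large $i$. Hence the exceptional set of $\grB$ differs from $\cZ$ in $(X_i/2,X_i]$ for every large $i$.
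\end{proof}

\end{document}
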